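\documentclass[twoside,12pt]{article}

\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{corollary}{\begin{trivlist}\item[]{\bf\noindent Corollary }\it}
{\end{trivlist}}
\newenvironment{remark}{\begin{trivlist}\item[]{\bf\noindent Remark }}
{\end{trivlist}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Indecomposable orthogonal invariants\\ via spinors and reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Domokos and Frenkel says that in characteristic 2 the groups
$O(n)$ $(n\geq 2)$ and $SO(n)$ $(n\geq 3)$ have indecomposable $m$--linear
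vector invariants with $m$ arbitrarily large. A short proof is given, covering
the same values of $m$, the same explicit invariants, and their lifts to $\Z$.
The invariants are written as traces on a spin or half-spin module, so that
their invariance and integrality are immediate. Indecomposability is shown by
evaluating at a single $m$--tuple of vectors, where invariance under
reflections forces every product to vanish. No fundamental theorem of
invariant theory is used.
\end{abstract}

\section{Introduction and notation}\label{intro}

\subsection{The orthogonal group and its reflections}\label{group}

Let $F$ be an algebraically closed field, and let $n=2\nu$ or $n=2\nu+1$ with
$\nu\geq 1$. We write the vectors of $F^n$ and the standard quadratic form as
\[v=\sum_{r=1}^\nu (x_ra_r+y_rb_r)+zc,\qquad
q(v)=\sum_{r=1}^\nu x_ry_r+z^2,\]
where $a_1,b_1,\dots,a_\nu,b_\nu,c$ is the standard basis. Here and below,
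$c$ and all terms containing $z$ are to be omitted when $n$ is even.
Orthogonality refers to the polar form $\beta(v,w)=q(v+w)-q(v)-q(w)$.
Each vector $u$ with $q(u)\neq 0$ defines a \emph{reflection}
\[T_uv=v-\frac{\beta(v,u)}{q(u)}\,u.\]
We use the standard fact that the reflections generate the isometry group
$O(n,F)$ of $q$, and that its identity component $SO(n,F)$ consists of the
products of an even number of reflections; see \cite[Chapter 11]{T} and
\cite[Section 1.1]{DF1}.

The letter $k$ is reserved for an algebraically closed field of characteristic
2, and $O(n)$, $SO(n)$ denote the groups over $k$. Every vector of $k^n$ is
orthogonal to itself. For odd $n$ the vector $c$ is orthogonal to all of
$k^n$, so $T_c$ is the identity and $SO(n)=O(n)$.

\subsection{Invariants}

Let $R=R_{n\times m}$ be the algebra of polynomial functions of $m$ vectors
$v^{(1)},\dots,v^{(m)}\in F^n$, and let $R^G$ be its subalgebra of invariants
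under $G=O(n,F)$ or $G=SO(n,F)$. For $F=\C$, the invariants with integer
coefficients form a ring $R^G(\Z)$.

Outside characteristic 2, the algebra $R^G$ is generated by the scalar
products $B^{(ij)}=\beta(v^{(i)},v^{(j)})$, together with the determinants in
the special orthogonal case; see Weyl \cite{W} and De Concini and Procesi
\cite{CP}. The degrees of the generators are thus bounded independently of
$m$. Domokos, Kuzmin and Zubkov \cite{DKZ} found that there is no such bound
for $SO(4)$ in characteristic 2. Domokos and Frenkel extended this to $O(2)$,
$O(3)$ and $O(4)$ in \cite{DF1}, and to all $O(n)$ with $n\geq 2$ and all
$SO(n)$ with $n\geq 3$ in \cite{DF2}. Domokos \cite{D} later showed that for
$SO(4)$ their invariants and the quadratic ones generate the whole algebra.

In \cite{DF2} the invariants are obtained by computing all coefficients of
two Pfaffian expressions and dividing by a power of 2. Their indecomposability
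is deduced from two lower bounds on orders of vanishing, one for each parity
of $n$. Both bounds rest on the first fundamental theorem for at most $2\nu$
vectors in characteristic 2 \cite[Theorem 4.9]{DF1}. In
Section~\ref{traces} a trace replaces the coefficient computations, while
Lemma~\ref{reflection} and the identity \eqref{three} replace both bounds and
the fundamental theorem. The groups $O(n)$ of odd and even dimension are
treated by one argument.

Several ingredients are borrowed. The spin module is classical \cite{Ch}, as
is the relation between its traces and Pfaffians \cite{CF}. For $n=3$ the
traces occur in \cite{DF1} as traces of products of $2\times2$ matrices. For
even $n$, evaluation at our tuple \eqref{tuple} is essentially the extraction
of the coefficient examined in \cite{DF2}. The passage from $SO(2\nu)$ to
$O(2\nu-1)$ by restriction is also from \cite{DF2}, and the argument for
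reduction modulo 2 is from \cite{DF1}.

\section{Constructing indecomposable invariants as traces}\label{traces}

An invariant is \emph{$m$--linear} if it is linear in each of
$v^{(1)},\dots,v^{(m)}$. It is \emph{decomposable} in $R^G$ if it is a
polynomial in elements of $R^G$ of lower degree, and \emph{indecomposable}
otherwise. The same terms apply to $R^G(\Z)$, with polynomials over $\Z$.
The algebra $R^G$ is graded by the degrees in the individual vectors. Hence a
decomposable $m$--linear invariant is a sum of products $pp'$, where $p$ and
$p'$ are multilinear invariants of two complementary non-empty sets of vector
variables.

Let $S$ be the exterior algebra over $F$ on $\xi_1,\dots,\xi_\nu$, and let
$\varepsilon$ act as $1$ on its even part $S^+$ and as $-1$ on its odd part
$S^-$. We write $\xi_r$ also for left multiplication by $\xi_r$. The operator
$\partial_r$ is defined by $\partial_r\omega=0$ and
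$\partial_r(\xi_r\omega)=\omega$ for monomials $\omega$ not containing
$\xi_r$. Then
\[\partial_r^2=\xi_r^2=0,\qquad
\partial_r\xi_r+\xi_r\partial_r=\varepsilon^2=1,\]
and all other pairs of distinct operators among the $\partial_r$, $\xi_r$ and
$\varepsilon$ anticommute. Consequently the operator
\[\gamma(v)=\sum_{r=1}^\nu(x_r\partial_r+y_r\xi_r)+z\varepsilon\]
satisfies $\gamma(v)^2=q(v)$. Put
\[\Gamma=\gamma(v^{(1)})\cdots\gamma(v^{(m)}),\qquad
g=g_{n\times m}=\tr\Gamma.\]
For even $n$, each $\gamma(v)$ maps $S^\pm$ into $S^\mp$. So when $n$ and $m$
are both even we may also put
\[f=f_{n\times m}=\tr\left(\Gamma|_{S^-}\right).\]
In the monomial basis of $S$, these $m$--linear polynomials are given by
formulas with integer coefficients that do not depend on $F$. We denote them
by $\tilde g$ and $\tilde f$ when $F=\C$. A remark at the end identifies them
with the polynomials of \cite{DF2}.

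\begin{proposition}\label{invariance}
The polynomials $g$ and $f$ are invariant under $SO(n,F)$. If $m$ is even or
$F=k$, then $g$ is invariant under $O(n,F)$.
\end{proposition}

\begin{proof}
Polarising $\gamma(v)^2=q(v)$ gives
$\gamma(u)\gamma(v)+\gamma(v)\gamma(u)=\beta(v,u)$. For $q(u)\neq0$, right
multiplication by $\gamma(u)^{-1}=\gamma(u)/q(u)$ turns this into
\[\gamma(T_uv)=-\gamma(u)\gamma(v)\gamma(u)^{-1}.\]
Thus $T_u$ multiplies $g$ by $(-1)^m$. A product $T_uT_w$ conjugates $\Gamma$
by $\gamma(u)\gamma(w)$. For even $n$ the latter operator preserves $S^-$, so
$T_uT_w$ fixes $f$.
\end{proof}

We now work over $k$. Call a vector $u$ \emph{reflecting} if $q(u)\neq 0$ and
$\beta(\cdot,u)\neq 0$. The following is all that we need to know about
arbitrary invariants.

\begin{lemma}\label{reflection}
A multilinear $O(n)$--invariant $p$ vanishes whenever one of its arguments is
a reflecting vector orthogonal to all the other arguments.
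\end{lemma}

\begin{proof}
Say this vector $u$ is the first argument, and choose $v$ with
$\beta(v,u)=q(u)$. Then $T_u$ sends $v$ to $v-u$ and fixes the other
arguments. So $p(v,\dots)=p(v-u,\dots)$, that is, $p(u,\dots)=0$.
\end{proof}

\begin{theorem}\label{full}
Let $n\geq 2$ and $m>2\nu$, with $m$ even if $n$ is even. Then $g$ is an
indecomposable $m$--linear $O(n)$--invariant. In particular, for odd
$n\geq 3$ it is an indecomposable $SO(n)$--invariant for every $m\geq n$.
\end{theorem}

\begin{proof}
Fix $\lambda\in k\setminus\{0,1\}$ and put
\[u_r=a_r+b_r,\qquad
u=\begin{cases}u_1&\text{if $m$ is even,}\\
u_1+\lambda c&\text{if $m$ is odd.}\end{cases}\]
The vectors $u_1,\dots,u_\nu,u$ are reflecting and pairwise orthogonal, with
$\beta(a_r,u_s)=\delta_{rs}$ and $\beta(a_r,u)=\delta_{r1}$. Consider the
$m$--tuple
\begin{equation}\label{tuple}
\tau=(a_1,u_1,\ a_2,u_2,\ \dots,\ a_\nu,u_\nu,\ u,\dots,u),
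\end{equation}
which ends with $m-2\nu\geq 1$ copies of $u$.

The operator $\gamma(a_r)\gamma(u_r)=\partial_r\xi_r$ kills the monomials
containing $\xi_r$ and fixes the others. The product of these $\nu$ operators
is therefore the projection of $S$ onto the constants, and $g(\tau)$ is the
constant term of $\gamma(u)^{m-2\nu}\cdot 1$. Since $\gamma(u)^2=q(u)$, this
is $1$ for even $m$ and $\lambda(1+\lambda^2)^{(m-n)/2}$ for odd $m$. In both
cases $g(\tau)\neq0$.

Suppose that $g$ is decomposable. Then the entries of $\tau$ can be divided
into two non-empty groups, at which two multilinear invariants $p$ and $p'$
take non-zero values. By Lemma~\ref{reflection}, each $u_r$ is in the same
group as $a_r$, and each copy of $u$ is in the same group as $a_1$. Say $p$
receives $a_1$, and hence $u_1$ and all copies of $u$. The group of $p'$ is
non-empty, so it contains a pair $a_s,u_s$ with $s\neq1$. Thus
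\[p(a_1,u_1,\dots,u)\neq 0,\]
where the dots stand for a possibly empty list consisting of pairs $a_r,u_r$
with $r\neq 1,s$ and copies of $u$.

Keep this list fixed. The vector $w=u_1+\lambda u_s$ is reflecting, since
$q(w)=1+\lambda^2$ and $\beta(a_1,w)=1$, and it is orthogonal to
$\lambda a_1+a_s$. Linearity in the first two arguments gives
\begin{equation}\label{three}
\begin{split}
\lambda\,p(a_1,u_1,\dots,u)={}&p(\lambda a_1+a_s,\underline{w},\dots,u)\\
&+p(a_s,w,\dots,\underline{u})+\lambda^2p(a_1,\underline{u_s},\dots,u).
\end{split}
\end{equation}
In each term on the right, the underlined vector is reflecting and orthogonal
to all the other arguments. By Lemma~\ref{reflection} the three terms vanish,
a contradiction.
\end{proof}

It remains to treat the special orthogonal groups of even dimension.

\begin{theorem}\label{special}
If $m$ and $n$ are even and $m\geq n\geq 4$, then $f$ is an indecomposable
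$m$--linear $SO(n)$--invariant.
\end{theorem}

\begin{proof}
Let $H$ be the hyperplane $x_\nu=y_\nu$, which is the orthogonal complement
of $u_\nu=a_\nu+b_\nu$. Letting $u_\nu$ play the part of $c$ identifies $H$
with the standard quadratic space $k^{n-1}$. Every reflection $T_u$ of $H$ is
the restriction of $T_uT_{u_\nu}\in SO(n)$. Restriction to $H$ is therefore a
homomorphism of graded algebras
$R_{n\times m}^{SO(n)}\to R_{(n-1)\times m}^{O(n-1)}$. By Theorem~\ref{full},
it suffices to show that it sends $f$ to $g_{(n-1)\times m}$.

Let $S'$ and $\gamma'$ be the exterior algebra and the operators attached to
$k^{n-1}$. Let $\pi:S\to S'$ be the linear map that erases $\xi_\nu$ from the
monomials containing it and fixes the other monomials. There are no signs in
characteristic 2, so $\pi$ commutes with $\partial_r$ and $\xi_r$ for
$r<\nu$. Also $\pi(\partial_\nu+\xi_\nu)=\pi$ and $\gamma'(c)=1$. Hence
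$\pi\gamma(v)=\gamma'(v)\pi$ for all $v\in H$. Since $\pi$ maps the monomial
basis of $S^-$ bijectively onto that of $S'$, the two traces agree.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem~\ref{full}, the polynomial $\tilde g$ is
indecomposable in $R^{O(n,\C)}(\Z)$ if $m$ is even, and in $R^{SO(n,\C)}(\Z)$
if $n$ is odd. Under those of Theorem~\ref{special}, the polynomial
$\tilde f$ is indecomposable in $R^{SO(n,\C)}(\Z)$.
\end{corollary}

\begin{proof}
The invariance of an integer polynomial under all complex reflections $T_u$
is an identity over $\Z$ in the coordinates of $u$ and the $v^{(i)}$, with
powers of $q(u)$ as the only denominators. It therefore remains true over
$k$. The same applies to the products $T_uT_w$. Thus reduction modulo 2 maps
$R^{O(n,\C)}(\Z)$ into $R^{O(n)}$ and $R^{SO(n,\C)}(\Z)$ into $R^{SO(n)}$. It
would turn a decomposition of $\tilde g$ or $\tilde f$ into one of $g$ or
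$f$.
\end{proof}

This completes the proof. The two remarks below compare the result with
\cite{DF2} and were not used above.

\begin{remark}
Our traces are exactly the polynomials of \cite{DF2}. Work over $\C$ and put
$\mu=\lfloor m/2\rfloor$. For an increasing sequence $I$ in $\{1,\dots,m\}$,
let $J$ be the complementary increasing sequence and $\sgn(I,J)$ the sign of
their concatenation. Let $\Pf^J$ be the Pfaffian with entries $B^{(ij)}$,
$i<j$ in $J$, above the diagonal. Let $\gamma^I$ be the antisymmetrised
product of the $\gamma(v^{(i)})$, $i\in I$, that is, the signed average over
all orderings. Wick's formula \cite{Wi} for operators satisfying
$\gamma(v)^2=q(v)$ reads
\[\Gamma=\sum_{I:\ |J|\text{ even}}\sgn(I,J)\,2^{-|J|/2}\,\Pf^J\,\gamma^I.\]

The form $\tr\gamma^I$, and for even $n$ also $\tr(\varepsilon\gamma^I)$, is
alternating and $SO(n,\C)$--invariant. Such a form vanishes for $|I|>n$. It
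also vanishes for $0<|I|<n$: evaluate it on part of an orthonormal basis, and
change the signs of one basis vector inside that part and one outside. For
$|I|=n$, let $D^I$ be the determinant of the $v^{(i)}$, $i\in I$. Evaluating
at the standard basis and using
$\prod_r(\partial_r\xi_r-\xi_r\partial_r)=\varepsilon$, we find
$\gamma^I=2^{-\nu}D^I\varepsilon$ for even $n$ and $\gamma^I=2^{-\nu}D^I$ for
odd $n$. Set
\[\tilde h=2^{\nu-\mu}\sum_{|I|=n}\sgn(I,J)\,D^I\Pf^J
\qquad(m\equiv n\bmod 2).\]
Since $\tr 1=2^\nu$ and $\tr\varepsilon=0$, we obtain
$\tilde g=2^{\nu-\mu}\Pf^{(1,\dots,m)}$ for even $m$, and $\tilde g=\tilde h$
for odd $m$ and $n$. For even $m$ and $n$ we obtain
$\tr(\varepsilon\Gamma)=\tilde h$, so $\tilde f=\frac12(\tilde g-\tilde h)$.
These are the defining formulas of $\tilde g$, $\tilde h$ and $\tilde f$ in
\cite{DF2}.
\end{remark}

\begin{remark}
The ranges of $m$ are those of \cite{DF2}, and for these groups they omit no
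possible value except $m=2$. For even $n$, the diagonal torus excludes
invariants of odd degree. For $m\leq 2\nu$, the algebra $R^{O(n)}$ is
generated by the $q(v^{(i)})$ and the $B^{(ij)}$ by \cite[Theorem 4.9]{DF1}.
Finally, if $m<n$ are both even, then a generic $m$--tuple spans a proper
subspace on which $\beta$ is non-degenerate. It is thus fixed by a
reflection, so $R^{SO(n)}=R^{O(n)}$.
\end{remark}

\end{document}
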